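\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\BrPic}{\mathsf{BrPic}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\newcommand{\sVec}{\mathsf{sVec}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}
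\newcommand{\Sy}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Brauer-Picard groups of finite symmetric tensor categories]
{The Brauer-Picard group of an arbitrary finite symmetric tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Brauer-Picard group of every finite symmetric tensor category in characteristic zero. For the representation category of a finite supergroup $\wedge V\rtimes G$, it consists of the braided autoequivalences of the semisimple category $\Z(\Rep(G))$ equipped with a symplectic isomorphism between $V\oplus V^*$ and its image. We also describe the action of this group on the categorical Lagrangian Grassmannian and classify finite symmetric tensor categories up to Morita equivalence. The case $G=\ZZ/2\ZZ$ is a theorem of Bontea and Nikshych.
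\end{abstract}

\maketitle

\section{Introduction}

The Brauer-Picard group $\BrPic(\C)$ of a finite tensor category $\C$ is formed by the classes of invertible $\C$-bimodule categories. It governs the graded extensions of $\C$ \cite{ENO2}, and it is isomorphic to the group $\Aut^{br}(\Z(\C))$ of braided autoequivalences of the Drinfeld center \cite{ENO2,DN,SY}.

Let $k$ be an algebraically closed field of characteristic $0$. By \cite{De,AEG}, every finite symmetric tensor category over $k$ has the form
\[
\C(G,u,V)=\Rep(\wedge V\rtimes kG).
\]
Here $G$ is a finite group, $u\in G$ is central with $u^2=1$, and $V$ is a $G$-module on which $u$ acts by $-1$. Bontea and Nikshych \cite{BN} treated the categories $\C_n=\C(\ZZ/2\ZZ,u,k^n)$. They proved that $\BrPic(\C_n)\cong PSp_{2n}(k)\times\ZZ/2\ZZ$, and that this group acts on the Lagrangian subcategories of $\Z(\C_n)$ as it does on Lagrangian subspaces of $k^{2n}$.

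We extend both statements to all $(G,u,V)$. Regard $W=V\oplus V^*$, with its symplectic form $\omega$, as an object of the fusion category $\B=\Z(\Rep(G))$. Let $\Aut^{br}(\B,W,\omega)$ be the group of isomorphism classes of pairs $(\alpha,f)$, where $\alpha$ is a braided autoequivalence of $\B$ and $f:\alpha(W)\to W$ is an isomorphism preserving $\omega$. We prove that
\begin{equation}\label{intro1}
\BrPic(\C(G,u,V))\cong\Aut^{br}(\B,W,\omega)
\end{equation}
(Theorem~\ref{main} and Corollary~\ref{cor1}). Thus the Brauer-Picard group is an extension of a subgroup of the finite group $\BrPic(\Rep(G))$ by a finite central quotient of a product of symplectic, orthogonal and general linear groups. When $V\neq0$ is faithful, \eqref{intro1} becomes
\begin{equation}\label{intro2}
\BrPic(\C(G,u,V))\cong\Pic(\Rep(G,u))\rtimes\big(N_{Sp(W)}(G)/G\big)
\end{equation}
(Corollary~\ref{cor2}), where the first factor is known from the work of Carnovale \cite{Ca}. Our theorem in fact holds with $\B$ replaced by any braided fusion category, and it describes equivalences as well as autoequivalences. It therefore also gives the Morita classification (Corollary~\ref{cor3}).

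The closest precursor of \eqref{intro1} besides \cite{BN} is due to Mombelli \cite{Mo}. For abelian $G$ he gave a description by pairs consisting of an element of $O(G\oplus\widehat G)$ and an automorphism of $V\oplus V^*$. In the arXiv version of \cite{Mo} these automorphisms are required to preserve $V^*$. That restriction is absent from \cite{BN} and from our answer, and we do not use \cite{Mo}. The group $\BrPic(\Rep(G))$, which is the case $V=0$, is studied in \cite{NR,LP}, and we take it as given.

The argument runs as follows. As in \cite{BN}, a braided autoequivalence acts symplectically on an $\Ext$-space, which for us is the object $W$. We show that the autoequivalences acting trivially on $W$ come from $\B$. Symplectic maps are then lifted by means of invariant twists, as in \cite{BC,BN}, and partial dualizations, which are special cases of the functors of \cite{HS,BLS}. The main difficulty is to make the lifts multiplicative. On the identity component we use a theorem of Steinberg. We pass between components by dualizing only non-orthogonal summands of $V$.

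As in \cite{BN}, our isomorphisms are isomorphisms of abstract groups. We do not compute the associator of the Brauer-Picard categorical group. We do show that the obvious categorical refinement of \eqref{intro1} is false, already for $\C_n$ with $n$ odd (Proposition~\ref{sharp}).

Section 2 fixes notation and proves a splitting lemma. Section 3 describes the center and the equivalences that act trivially on $W$. Symplectic isomorphisms are lifted in Section 4, and Lagrangian subcategories are classified in Section 5. Section 6 contains the main theorem and its consequences.

\section{Preliminaries}

\subsection{General conventions}

Tensor categories are finite, and we refer to \cite{EGNO} for the basic theory. We write $\A^\perp$ for the centralizer of a subcategory $\A$ of a braided category, and $\{\,,\}$ for the anticommutator. The symmetric category $\Rep(K,u)$ consists of the representations of $K$, with parity given by $u$. We use the following results.

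\begin{enumerate}
\item[(i)] A finite symmetric tensor category has a symmetric fiber functor to $\sVec$, unique up to isomorphism, and is the representation category of the automorphism supergroup of this functor. In particular, tensor products of its simple objects are semisimple \cite{De,AEG}.
\item[(ii)] Classes of invertible $\C$-$\C'$-bimodule categories correspond bijectively, and compatibly with products, to isomorphism classes of braided equivalences between $\Z(\C)$ and $\Z(\C')$. For braided $\C$, the group $\Pic(\C)$ is the group of classes of braided autoequivalences of $\Z(\C)$ equipped with a trivialization on $\C$. See \cite{ENO2,DN} and, in this generality, \cite[Theorems 2 and 4]{SY}.
\item[(iii)] A fusion category has finitely many tensor autoequivalences up to isomorphism \cite[Theorem 2.31]{ENO1}.
\end{enumerate}

\subsection{Odd objects}

Let $\B$ be a braided fusion category with braiding $b$. Call a nonzero object $V$ \emph{odd} if the fusion subcategory $\E$ that it generates is symmetric and the fiber functor of $\E$ takes $V$ to a purely odd space. Then $\E=\Rep(K,u)$ with $K\subset GL(V)$ and $u=-1$. We treat objects of $\E$ as super vector spaces. All our formulas are $K$-invariant, so they do not depend on the choice of the fiber functor.

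Put $W=W_V=V\oplus V^*$. Let $\omega$ be the symplectic form for which $V$ and $V^*$ are isotropic and $\omega(\xi,v)=\la\xi,v\ra$ for $\xi\in V^*$, $v\in V$. A simple $K$-module $U$ is orthogonal, symplectic, or not self-dual. If $n_U$ is its multiplicity in $V$, then passing to multiplicity spaces gives
\begin{equation}\label{centralizer}
Sp(W)^K=\prod_{U\text{ orth.}}Sp_{2n_U}\times\prod_{U\text{ sympl.}}O_{2n_U}\times\prod_{\{U,U^*\},\ U\not\cong U^*}GL_{n_U+n_{U^*}}.
\end{equation}
For the same reason, any two invariant symplectic forms on a $K$-module are equivariantly isometric. Let $S_V$ be the identity component of \eqref{centralizer}. Its subgroup $GL(V)^K=\prod_U GL_{n_U}$ contains a maximal torus.

\subsection{Operators in a braided category}

We use the following form of de-equivariantization, cf.\ \cite[Section 4.4]{DGNO}. For $X\in\B$ let $A(X)\in\E$ be the internal endomorphism algebra, so that
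\[
\Hom_\E(T,A(X))=\Hom_\B(T\ot X,X),\qquad T\in\E.
\]
It is a superalgebra with a $K$-action, and $A(X)^K=\End_\B(X)$. Moving $A(Y)$ past $X$ by $b_{A(Y),X}$ gives a homomorphism of superalgebras $A(X)\ot A(Y)\to A(X\ot Y)$. We indicate the tensor factor by a subscript. Odd elements with different subscripts anticommute.

For $T\in\E$, the double braiding on $T\ot X$ is an element of $\End_k(T)\ot A(X)$ that is natural in $T$. Hence it equals $\sum_{g\in K}g\ot e_g$. By naturality and the hexagon axioms, the $e_g$ are central orthogonal idempotents with sum $1$, and $K$ permutes them by conjugation. We call $e_g$ the component of \emph{degree} $g$. The component of degree $(g,h)$ of $X\ot Y$ has degree $gh$.

\emph{In formulas, $g$ and $h$ denote the degrees of the first and second tensor factors.} For example, $x(gv)$ stands for $\sum_g e_gx(gv)$.

For $Q\in A(Y\ot X)$ put $Q^\op=b_{X,Y}^{-1}Qb_{X,Y}\in A(X\ot Y)$. Then
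\begin{equation}\label{op}
(1\ot a)^\op=a_1,\qquad (a'\ot1)^\op=(g^{-1}a')_2,\qquad a\in A(X),\ a'\in A(Y).
\end{equation}
Both identities follow from the naturality of $b$. In the second, the strand carrying $a'$ winds once around $X$.

\subsection{A splitting lemma}

\begin{lemma}\label{split}
Let $S$ be a connected reductive group over $k$, and let $1\to P\to\tilde S\to S\to1$ be an extension of abstract groups with $P$ finite. Every connected reductive subgroup of $S$ has at most one homomorphic lift to $\tilde S$. If a maximal torus $T$ has a lift, then so does $S$.
\end{lemma}

\begin{proof}
A connected reductive group is generated by tori, which are divisible, so it has no nontrivial finite quotient. Hence its lifts centralize $P$, and two lifts differ by a homomorphism to $Z(P)$, which must be trivial. Also $S\to\mathrm{Out}(P)$ is trivial. Replacing $\tilde S$ by the centralizer of $P$, we may assume that $P$ is central.

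Let $S_1$ be the simply connected cover of $[S,S]$, and let $T_1\subset S_1$ be the maximal torus over $T$. The universal central extension of $S_1$ maps to $\tilde S$. By \cite[\S\S6--7]{St}, its kernel over $S_1$ is generated by the symbols $h_\alpha(t)h_\alpha(t')h_\alpha(tt')^{-1}$, where $h_\alpha(t)$ is the standard lift of $\alpha^\vee(t)$. For $t'=a^2$ this symbol equals $[h_\alpha(a),h_\alpha(t)]^{-1}$. Every element of $k$ is a square and the preimage of $T$ in $\tilde S$ is abelian, so all symbols map to $1$. Thus $S_1\to S$ lifts.

The connected center $Z^0\subset T$ lifts too. Its lift is central, because commutation with any of its elements is a homomorphism $S\to P$. We obtain a homomorphism $S_1\times Z^0\to\tilde S$. On $T_1\times Z^0$ it factors through the lift of $T$, by the uniqueness argument above. It therefore descends to $S$.
\end{proof}

\section{The category $\Z(\B,V)$}

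\subsection{Definition and basic properties}

The symmetric algebra of an odd object $V$ is a Hopf algebra in $\B$ with underlying space $\wedge V$. Let $\Z(\B,V)$ be the braided category of Yetter-Drinfeld modules over it. Realizing centers as categories of Yetter-Drinfeld modules, we get from \cite[Proposition 4.2.3]{Be} that
\begin{equation}\label{center}
\Z(\C(G,u,V))\simeq\Z(\B,V),\qquad \B=\Z(\Rep(G)),
\end{equation}
where $V$ is the Yetter-Drinfeld $G$-module concentrated in $u$.

Let $v_i$ and $\xi_i$ be dual bases of $V$ and $V^*$. An object of $\Z(\B,V)$ is an object $X\in\B$ with $K$-maps $x:V\to A(X)$ and $y:V^*\to A(X)$ such that
\begin{equation}\label{rel}
\{x(v),x(v')\}=\{y(\xi),y(\xi')\}=0,\qquad\{y(\xi),x(v)\}=\la\xi-g\xi,v\ra.
\end{equation}
Indeed, $x$ is the action, and the coaction is the exponential of $-\sum_iv_i\ot y(g^{-1}\xi_i)$. Since $\wedge V$ is generated and cogenerated in degree one, the Yetter-Drinfeld condition reduces to the last relation in \eqref{rel}. The operators on $X\ot Y$ are
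\[
x_1(v)+x_2(v),\qquad y_1(h\xi)+y_2(\xi),
\]
and the braiding is
\[
c=bR,\qquad R=\exp(r),\qquad r=\sum_iy_1(\xi_i)x_2(v_i).
\]

For a decomposition $V=V_0\oplus U$ in $\E$, define $r_U$ and $R_U$ by summing over a basis of $U$ only. For $v\in U$ and $\xi\in U^*$, \eqref{rel} gives
\begin{equation}\label{comm}
[r_U,x_1(v)]=x_2(g^{-1}v-v),\qquad[r_U,y_2(\xi)]=y_1(\xi-h\xi).
\end{equation}
Moreover, $r_U$ commutes with $x_2$, with $y_1$, and with all operators attached to $V_0$ and $V_0^*$. Therefore
\begin{equation}\label{conj}
\begin{aligned}
R_U\big(x_1(v)+x_2(v)\big)R_U^{-1}&=x_1(v)+x_2(g^{-1}v),\\
R_U\big(y_1(h\xi)+y_2(\xi)\big)R_U^{-1}&=y_1(\xi)+y_2(\xi).
\end{aligned}
\end{equation}

Let $F:\Z(\B,V)\to\B$ be the forgetful tensor functor. Every $M\in\B$ is a summand of some $FX$, since the free module $\wedge V\ot M$ with the adjoint coaction is a Yetter-Drinfeld module.

The construction is functorial. A braided equivalence $\alpha:\B\to\B'$ induces $\alpha_*:\Z(\B,V)\to\Z(\B',\alpha(V))$. An isomorphism $\varphi:V\to V'$ induces $\varphi_*:\Z(\B,V)\to\Z(\B,V')$.

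\subsection{The subcategory $\D$ and the object $W$}

The objects with $e_1=1$ form a direct summand $\Z_1$ of $\Z(\B,V)$. On them $x$ and $y$ combine into an action of $\wedge W$, so $\Z_1$ is the category of $\wedge W$-modules in $\E^\perp$. Its semisimple objects are the modules with $x=y=0$, and in this way we regard $\E\subset\E^\perp$ as subcategories of $\Z(\B,V)$. The double braiding on $\Z_1$ is
\begin{equation}\label{double}
c^2=b^2\exp(r+r^\op),\qquad r+r^\op=\sum_i\big(y_1(\xi_i)x_2(v_i)-x_1(v_i)y_2(\xi_i)\big).
\end{equation}

Let $\D\subset\Z_1$ be the category of $\wedge W$-modules in $\E$. It is the tensor subcategory generated by the projective cover $\wedge W$ of $\be$, and $\E$ consists of its semisimple objects. Hence a braided equivalence $\Phi:\Z(\B,V)\to\Z(\B',V')$ takes $\D$ to $\D'$ and $\E$ to $\E'$.

For $T\in\E$ we have $\Ext^1(\be,T)=\Hom_\E(W,T)$. The universal extension is
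\[
0\to W\to N\to\be\to0,\qquad N=\wedge W/\wedge^{\geq2}W.
\]
So there is a unique isomorphism $f_\Phi:\Phi(W)\to W'$ that extends to an isomorphism of extensions $\Phi(N)\to N'$. It is compatible with composition and with isomorphisms of tensor functors. By \eqref{double}, $c_{N,N}^2-\id$ is the composite
\[
N\ot N\to\be\to W\ot W\to N\ot N,
\]
whose middle arrow is the copairing of $\omega$, up to a fixed sign. Therefore $f_\Phi$ is symplectic. This is the argument used for $\C_n$ in \cite[Section 6]{BN}.

Suppose that $\B$ and $\B'$ contain the same category $\E$, generated by $V$ and by $V'$. A braided equivalence $\B\to\B'$ or $\Z(\B,V)\to\Z(\B',V')$ is called \emph{marked} if it comes with a tensor isomorphism $\eta$ from its restriction to $\E$ to $\id_\E$. Isomorphisms of marked equivalences must respect $\eta$. For marked $\Phi$ we obtain a symplectic $K$-isomorphism
\[
\rho(\Phi)=f_\Phi\,\eta_W^{-1}:W_V\to W_{V'}.
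\]
For example, $\rho(\varphi_*)=\hat\varphi:=\varphi\oplus(\varphi^*)^{-1}$.

\begin{lemma}\label{onD}
Let $\Phi:\Z(\B,V)\to\Z(\B',V)$ be marked, with $\rho(\Phi)=\id$. Then $\eta$ extends to a tensor isomorphism $\Phi|_\D\cong\id_\D$.
\end{lemma}

\begin{proof}
On $\D$ the double braiding is unipotent, so $\Phi$ preserves
\[
c\,(c^2)^{-1/2}=b\exp(q),\qquad q=(r-r^\op)/2.
\]
The element $\exp(-q/2)$ is an invariant twist, and $q^\op=-q$. Hence $b\exp(q)$ is a symmetric braiding on $\D$, and the forgetful functor $\Pi:\D\to\sVec$ with tensor structure $\exp(-q/2)$ is symmetric for it. The automorphism supergroup of $\Pi$ is $\wedge W\rtimes K$.

By uniqueness of the fiber functor, $\Pi\Phi\cong\Pi$. After adjusting this isomorphism by an element of $K$, we may assume that it restricts to $\Pi(\eta)$ on $\E$. It then identifies $\Phi|_\D$ with restriction along an automorphism of the supergroup that is trivial on $K$. Such an automorphism is given by some $\kappa\in GL(W)^K$, and $\rho(\Phi)=\kappa^{-1}$. So $\kappa=1$.
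\end{proof}

\subsection{Equivalences acting trivially on $W$}

For a marked equivalence $(\alpha,\eta):\B\to\B'$, the functor $(\eta_V)_*\alpha_*$ is marked and has $\rho=\id$. We call it the equivalence \emph{induced} by $(\alpha,\eta)$.

\begin{proposition}\label{kernel}
\begin{enumerate}
\item[(i)] Induction is a bijection from the classes of marked equivalences $\B\to\B'$ to the classes of marked equivalences $\Z(\B,V)\to\Z(\B',V)$ with $\rho=\id$.
\item[(ii)] Let $\Phi$ be a marked autoequivalence of $\Z(\B,V)$ with $\rho(\Phi)=\id$. If some tensor isomorphism $F\Phi\cong F$ restricts to the marking on $\E$, then $\Phi$ is trivial as a marked equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
We first recover $F$ from an algebra in $\D$, in the manner of \cite{BrN}. Let $O=(\wedge W)^*\in\D$, with multiplication $m$ and augmentation $\eps:FO\to\be$. The map $p\mapsto(\id\ot\eps)F(p)$ is a bijection
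\begin{equation}\label{adj}
\Hom(X,Y\ot O)\to\Hom_\B(FX,FY),\qquad X,Y\in\Z(\B,V).
\end{equation}
For $Y=\be$ this holds because $O$ is the coinduced module. The general case follows by duality.

Let $O_+,O_-\subset O$ be the subalgebras killed by $y$ and by $x$, respectively. Multiplication identifies $O_+\ot O_-$ with $O$. Since $R=1$ on $O_+\ot X$ and on $X\ot O_-$, the morphism
\[
\sigma_X=(c_{O_+,X}\ot\id)(\id\ot c_{X,O_-}^{-1}):O\ot X\to X\ot O
\]
satisfies $(\id\ot\eps)F(\sigma_X)=\eps\ot\id$. Thus, under \eqref{adj}, the composite and the tensor product of morphisms in $\B$ are given by
\[
(\id\ot m)(p'\ot\id)p,\qquad(\id\ot\id\ot m)(\id\ot\sigma\ot\id)(p\ot p').
\]
Finally, $\B$ is the idempotent completion of its full subcategory on the objects $FX$.

\emph{Surjectivity in} (i). Let $\rho(\Phi)=\id$, and extend $\eta$ to $\D$ by Lemma~\ref{onD}. Then $\Phi$ preserves $O$, $m$ and $\sigma$. By the preceding description, it defines a tensor equivalence $\alpha:\B\to\B'$ and a tensor isomorphism $\psi:\alpha F\cong F'\Phi$. For $X\in\D$, the maps $F'(\eta_X)\psi_X:\alpha(FX)\to FX$ are natural with respect to all morphisms of $\B$ between such objects, by \eqref{adj} and the naturality of $\eta$. So they come from a tensor isomorphism $\alpha|_\E\cong\id_\E$.

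We use these isomorphisms as identifications. Then $\alpha$ takes $F(c_{X,Y})$ to $F'(c_{\Phi X,\Phi Y})$, and it preserves the decomposition $FN=\be\oplus V\oplus V^*$. For $T\in\E$ we have $c_{T,X}=b_{T,FX}$ and $c_{X,T}=b_{FX,T}$, so $\alpha$ preserves braidings with objects of $\E$. Up to such braidings, the component $\be\ot FX\to FX\ot V^*$ of $c_{N,X}$ is the adjoint of $x$, and the component $FX\ot\be\to V\ot FX$ of $c_{X,N}$ is the adjoint of $y$. Hence $\alpha$ takes the operators of $X$ to those of $\Phi X$.

Now $R$ is built from $x$, $y$, the coevaluation of $V$, and braidings with objects of $\E$. So $\alpha$ preserves $R$, and therefore also $b=F(c)R^{-1}$. Thus $\alpha$ is braided, and $\psi$ is a marked isomorphism from the induced equivalence to $\Phi$.

\emph{Injectivity in} (i), \emph{and} (ii). In view of surjectivity, both follow from this claim: a marked autoequivalence $(\alpha,\eta)$ of $\B$ is trivial if some tensor isomorphism $\theta:\alpha F\cong F$ restricts to $\eta$ on $\E$.

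On $\D$, the isomorphisms $\theta_X$ and $\eta_{FX}$ differ by a tensor automorphism of $F|_\D$. This is a grouplike element of $\wedge W\rtimes kK$, hence an element of $K$. It acts trivially on $\E$, so it equals $1$. In particular $\theta_O=\eta_{FO}$, whence $\eps\theta_O=\alpha(\eps)$. By \eqref{adj}, $\theta$ is natural with respect to all morphisms $FX\to FY$ in $\B$. It therefore extends to a marked isomorphism $\alpha\cong\id_\B$.
\end{proof}

\section{Lifting symplectic isomorphisms}

Fix $\B$ and $\E$. The functors constructed in this section are the identity on $\E$ and carry the identity marking. They do not change underlying objects or morphisms in $\B$. Such a functor is given by new operators $x',y'$ and a tensor structure $J$. We must check that $J$ is a $2$-cocycle, that it conjugates the tensor product of the new operators into the new operators of the tensor product, and that
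\begin{equation}\label{braided}
RJ=J^\op R',
\end{equation}
where $R'=\exp(r')$ is formed from $x'$ and $y'$.

\subsection{Invariant twists}

Let $\beta:V^*\to V$ be a symmetric $K$-map. Put
\[
x'=x,\qquad y'(\xi)=y(\xi)+x(\beta(\xi+g\xi)),\qquad J=\exp(t),\qquad t=\sum_ix_1(\beta\xi_i)x_2(v_i).
\]

\begin{lemma}\label{shear}
These formulas define a braided autoequivalence $\Sigma_\beta$ of $\Z(\B,V)$. The map $\rho(\Sigma_\beta)$ fixes $V$ and sends $\xi\in V^*$ to $\xi-2\beta\xi$.
\end{lemma}

\begin{proof}
We have
\[
\{y'(\xi),y'(\xi')\}=\la\xi-g\xi,\beta(\xi'+g\xi')\ra+\la\xi'-g\xi',\beta(\xi+g\xi)\ra=0,
\]
because $\beta$ is symmetric and invariant. The other relations in \eqref{rel} are clear. The twist $J$ is a $2$-cocycle commuting with $x_1$ and $x_2$, since these operators are primitive and anticommute. From
\[
[t,y_1(\xi)]=-x_2(\beta(\xi-g\xi)),\qquad[t,y_2(\xi)]=x_1(\beta(\xi-h\xi))
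\]
we get the required identity
\[
J\big(y'_1(h\xi)+y'_2(\xi)\big)J^{-1}=y_1(h\xi)+y_2(\xi)+(x_1+x_2)(\beta(\xi+gh\xi)).
\]

Put $t'=\sum_ix_1(\beta g\xi_i)x_2(v_i)$. Then $r'=r+t+t'$, and $t^\op=-t'$ by \eqref{op}. By \eqref{comm} and the symmetry and invariance of $\beta$,
\[
[r,t]=\sum_ix_2(g^{-1}\beta\xi_i)x_2(v_i)=[r,t'].
\]
This element commutes with $r$, $t$ and $t'$, and $[t,t']=0$. The Campbell-Hausdorff formula gives $e^{t'}e^re^t=e^{r+t+t'}$, which is \eqref{braided}.

The change of operators is invertible, so $\Sigma_\beta$ is an equivalence. Setting $g=1$ gives the formula for $\rho$.
\end{proof}

\subsection{Partial dualizations}

Let $V=V_0\oplus U$ and $V'=V_0\oplus U^*$. Leave the operators attached to $V_0$ and $V_0^*$ unchanged, and put
\[
x'(\xi)=y(\xi),\qquad y'(v)=-x(gv)\qquad(\xi\in U^*,\ v\in U),\qquad J=R_U^{-1}.
\]
The existence of such an equivalence and its involutivity are known for general dually paired Hopf algebras \cite{HS,BLS}. We give a direct proof because we need to keep track of the markings.

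\begin{lemma}\label{dual}
These formulas define a braided equivalence $\Omega_U:\Z(\B,V)\to\Z(\B,V')$. The map $\rho(\Omega_U)$ is the identity on $V_0\oplus V_0^*\oplus U^*$ and is $-1$ on $U$. As marked equivalences,
\[
\Omega_{U_1}\Omega_{U_2}=\Omega_{U_1\oplus U_2}=\Omega_{U_2}\Omega_{U_1},\qquad
\Omega_{U^*}\Omega_U\cong(\id_{V_0}\oplus-\id_U)_*.
\]
\end{lemma}

\begin{proof}
We have $\{y'(v),x'(\xi)\}=\la\xi,v-gv\ra$, so \eqref{rel} holds. The two identities \eqref{conj}, with $v$ replaced by $ghv$ in the first, say that $J$ intertwines the operators.

On a triple product let $R_{ab}=\exp\big(\sum_iy_a(\xi_i)x_b(v_i)\big)$, summed over a basis of $U$. Then $R_{13}$ commutes with $R_{12}$ and $R_{23}$. By \eqref{conj},
\[
R_{12}\,(R_U)_{X\ot Y,Z}=R_{23}R_{13}R_{12}=R_{23}\,(R_U)_{X,Y\ot Z},
\]
which is the cocycle condition. By \eqref{op},
\[
r'_{U^*}=-\sum_ix_1(gv_i)y_2(\xi_i)=r_U^\op.
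\]
Hence both sides of \eqref{braided} equal $R_{V_0}$. The formula for $\rho$ and the relation for $U_1\oplus U_2$ are immediate.

The tensor structure of $\Omega_{U^*}\Omega_U$ is $(R_U^\op R_U)^{-1}$. Recall that the Drinfeld isomorphism $d_X:X\to X^{**}$ of a braided tensor category satisfies $d_X\ot d_Y=d_{X\ot Y}\,c_{Y,X}c_{X,Y}$ \cite[Proposition 8.9.3]{EGNO}. Regard $X\in\Z(\B,V)$ as an object of $\Z(\B,U)$ by forgetting the other operators. Put $\theta_X=d_{FX}^{-1}F(d_X)$, where $d_X$ is taken in $\Z(\B,U)$ and $d_{FX}$ in $\B$. The double braiding of $\Z(\B,U)$ is $b^2R_U^\op R_U$, and it commutes with $\theta_{X\ot Y}$ by naturality. Therefore
\[
\theta_X\ot\theta_Y=b^{-2}\,\theta_{X\ot Y}\,b^2R_U^\op R_U=R_U^\op R_U\,\theta_{X\ot Y}.
\]
So $\theta$ is a tensor isomorphism $F\cong F\Omega_{U^*}\Omega_U$, and it is the identity on $\E$. Since $\rho(\Omega_{U^*}\Omega_U)$ is the identity on $V_0\oplus V_0^*$ and $-1$ on $U\oplus U^*$, the last relation follows from Proposition~\ref{kernel}(ii).
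\end{proof}

\subsection{A canonical section}

Consider two groupoids whose objects are the odd objects generating $\E$. A morphism $V\to V'$ in $\Gamma$ is a class of marked equivalences $\Z(\B,V)\to\Z(\B,V')$. A morphism $V\to V'$ in $\Sy$ is a symplectic $K$-isomorphism $W_V\to W_{V'}$. Thus $\rho$ is a functor $\Gamma\to\Sy$.

\begin{proposition}\label{section}
There is a functor $s:\Sy\to\Gamma$ with $\rho s=\id$ and $s(\hat\varphi)=\varphi_*$. These functors can be chosen, for all $\B$ and $\E$, so that
\[
\alpha_*\,s(f)\cong s(\alpha(f))\,\alpha_*
\]
for every braided equivalence $\alpha:\B\to\B'$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\rho$ is surjective on morphisms.} Given $f:W_V\to W_{V'}$, put $L=f^{-1}(V')$ and $V_0=L\cap V$, and choose a $K$-stable complement $U$ to $V_0$ in $V$. Since $L$ is Lagrangian, it is the sum of $V_0$ and the graph of a symmetric $K$-map $U^*\to U$. A suitable $\rho(\Sigma_\beta)$ moves $L$ to $V_0\oplus U^*$. After composing with $\rho(\Omega_U)$, we are reduced to the case $f(V)=V'$. In this case $f=\hat\varphi\,\rho(\Sigma_\beta)$ for some $\varphi$ and $\beta$.

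\emph{Step 2: the identity component.} By Proposition~\ref{kernel}, the kernel of $\rho$ at $V$ is the group of marked autoequivalences of $\B$. This group is finite, since $\B$ has finitely many autoequivalences and each has at most $|Z(K)|$ markings. The subgroup $GL(V)^K\subset S_V$ is lifted by $\varphi\mapsto\varphi_*$. By Lemma~\ref{split}, $S_V$ has a unique lift $\tilde S_V$ to $\Gamma$, and $\tilde S_V$ contains these $\varphi_*$. By uniqueness, conjugation by any morphism $V\to V'$ of $\Gamma$ takes $\tilde S_V$ to $\tilde S_{V'}$.

\emph{Step 3: the other components.} Let $\Gamma_0\subset\Gamma$ be generated by the groups $\tilde S_V$, all $\varphi_*$, and all $\Omega_U$ with $U$ simple and \emph{not orthogonal}. We claim that $\rho:\Gamma_0\to\Sy$ is an isomorphism. By Step 2, it suffices to prove this after dividing the two groupoids by the groups $\tilde S_V$ and $S_V$.

In the quotients, all isomorphisms $\varphi:V\to V'$ give the same morphism. So we may identify isomorphic objects and describe an object by its multiplicities $(n_U)$. Any two decompositions $V=V_0\oplus U$ with isomorphic summands $U$ are related by $GL(V)^K$. Hence $\Omega_U$ depends only on the isomorphism classes of $U$ and $V$. It replaces one copy of $U$ by $U^*$. By Lemma~\ref{dual}, $\Omega_{U^*}=\Omega_U^{-1}$ in the quotient, and $\Omega_U$ commutes with $\Omega_{U'}$ if $U'\not\cong U,U^*$.

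Thus every morphism in the quotient of $\Gamma_0$ is a product of the following factors:
\begin{enumerate}
\item[(a)] for each pair $U\not\cong U^*$, a power of just one of $\Omega_U$ and $\Omega_{U^*}$;
\item[(b)] for each symplectic $U$ occurring in $V$, at most one $\Omega_U$.
\end{enumerate}
The factors (a) are determined by the source and the target. They connect any $V$ and $V'$ with $W_V\cong W_{V'}$. For symplectic $U$, the image of $\Omega_U$ in the factor $O_{2n_U}$ of \eqref{centralizer} interchanges the isotropic lines of one hyperbolic plane and fixes the orthogonal complement of that plane. So it has determinant $-1$. Hence the products (b) map bijectively to $Sp(W)^K/S_V$. This proves the claim.

Let $s$ be the inverse of $\rho|_{\Gamma_0}$. Conjugation by $\alpha_*$ preserves the families $\varphi_*$ and $\Omega_U$ and the type of $U$. It preserves the groups $\tilde S_V$ by their uniqueness. So it takes $\Gamma_0$ to the corresponding groupoid for $\B'$, which gives the last assertion.
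\end{proof}

\section{The categorical Lagrangian Grassmannian}

A tensor subcategory $\LL$ of a braided category is \emph{Lagrangian} if $\LL^\perp=\LL$. Let $\A$ be a fusion subcategory with $\E\subset\A\subset\E^\perp$, and let $L\subset W$ be a $K$-stable subspace. Denote by $\LL(\A,L)\subset\Z_1$ the category of $\wedge(W/L)$-modules in $\A$.

\begin{proposition}\label{lagr}
The map $(\A,L)\mapsto\LL(\A,L)$ is a bijection from the pairs consisting of a Lagrangian subcategory $\A\subset\B$ containing $\E$ and a $K$-stable Lagrangian subspace $L\subset W$ to the Lagrangian subcategories of $\Z(\B,V)$.
\end{proposition}

\begin{proof}
An object $X$ centralizes the trivial modules in $\A$ if and only if $FX\in\A^\perp$. In that case $X\in\Z_1$. By \eqref{double}, such an $X$ centralizes $\wedge(W/L)$ if and only if $L^\perp$ acts on $X$ by zero. Hence
\[
\LL(\A,L)^\perp=\LL(\A^\perp,L^\perp).
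\]
The pair $(\A,L)$ is determined by $\LL(\A,L)$. It remains to show that a Lagrangian subcategory $\LL$ has this form.

Let $X\in\LL$ be simple, and suppose that $X\notin\Z_1$, so that $e_1=0$ on $X$. Since $\LL$ is symmetric, $X\ot X^*$ is semisimple. So $x_1(v)+x_2(v)$ vanishes on its components of degree $(g,g^{-1})$. The anticommutator of this operator with $y_1(\xi)$ is $\la\xi-g\xi,v\ra$. As $K$ acts faithfully on $V$, these components are zero for $g\neq1$. The component with $g=1$ is zero by assumption. This contradicts $\be\subset X\ot X^*$. Therefore $\LL\subset\Z_1$, and so $\E\subset\LL^\perp=\LL$.

Let $\A$ consist of the semisimple objects of $\LL$. Then $FX\in\A$ for all $X\in\LL$. The tensor subcategory $\LL\cap\D$ contains $\E$, so it corresponds to a quotient $\wedge(W/L)\rtimes K$ of the supergroup $\wedge W\rtimes K$. For $X\in\LL$, the coevaluation of $FX$ extends to a morphism $\wedge W\to X\ot(FX)^*$, where $(FX)^*$ is a trivial module. Its image lies in $\LL\cap\D$ and is thus killed by $L$. This says that $L$ acts on $X$ by zero. Conversely, any $X\in\LL(\A,L)$ is a quotient of $\wedge(W/L)\ot FX\in\LL$. Hence $\LL=\LL(\A,L)$.
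\end{proof}

\section{Computation of the Brauer-Picard group}

\subsection{The main theorem}

Let $V\in\B$ and $V'\in\B'$ be odd objects of braided fusion categories. A \emph{pair} $(\alpha,f):(\B,W)\to(\B',W')$ consists of a braided equivalence $\alpha:\B\to\B'$ and a symplectic isomorphism $f:\alpha(W)\to W'$. An isomorphism $(\alpha,f)\cong(\tilde\alpha,\tilde f)$ is a tensor isomorphism $\theta:\alpha\to\tilde\alpha$ with $f=\tilde f\theta_W$. Pairs are composed by the rule
\[
(\alpha',f')(\alpha,f)=(\alpha'\alpha,\ f'\alpha'(f)).
\]
Since $\alpha(W)=W_{\alpha(V)}$, we can define
\[
\Psi(\alpha,f)=s(f)\,\alpha_*:\Z(\B,V)\to\Z(\B',V').
\]

\begin{theorem}\label{main}
The map $\Psi$ is a bijection, compatible with composition, from isomorphism classes of pairs to isomorphism classes of braided equivalences $\Z(\B,V)\to\Z(\B',V')$. In particular,
\[
\Aut^{br}(\Z(\B,V))\cong\Aut^{br}(\B,W,\omega).
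\]
The equivalence $\Psi(\alpha,f)$ takes $\LL(\A,L)$ to $\LL(\alpha(\A),f(\alpha(L)))$.
\end{theorem}

\begin{proof}
If $\theta:(\alpha,f)\cong(\tilde\alpha,\tilde f)$, then $\tilde\alpha_*\cong(\theta_V)_*\alpha_*$ and $\theta_W=\widehat{\theta_V}$. So $\Psi$ is well defined on classes, by Proposition~\ref{section}. The same proposition shows that $\Psi$ respects composition. Note that $\Psi(\alpha,f)$ restricts to $\alpha$ on $\E$, and that $f_{\Psi(\alpha,f)}=f$.

Let $\Phi$ be a braided equivalence. Identify $\E$ with $\E'$ by means of $\Phi$, so that $\Phi$ is marked. Then $s(f_\Phi)^{-1}\Phi$ has $\rho=\id$. By Proposition~\ref{kernel} it is induced from a marked equivalence $(\alpha,\eta)$. Hence $\Phi\cong\Psi(\alpha,f_\Phi\eta_W)$, and $\Psi$ is surjective.

For injectivity it suffices to consider an isomorphism $\Psi(\alpha,f)\cong\id$. Its restriction to $\E$ is a marking $\eta$ of $\alpha$ with $\eta_W=f$. Then $\Psi(\alpha,f)$ is the equivalence induced by $(\alpha,\eta)$, and it is trivial as a marked equivalence. By Proposition~\ref{kernel}, $\eta$ extends to a tensor isomorphism $\alpha\cong\id_\B$. This is an isomorphism $(\alpha,f)\cong(\id,\id)$.

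The last statement is clear for $\alpha_*$, so consider $s(f)$. The functors $\varphi_*$ and $\Omega_U$ fix the trivial modules in $\E^\perp$. The groups $S_V$ have no nontrivial finite quotients, so they fix the classes of all simple objects. Hence $s(f)$ preserves $\Z_1$ and $\A$. It takes the generator $\wedge(W/L)$ of $\LL(\E,L)$ to a generator of a subcategory $\LL(\E,L')$. Here $L'=f(L)$, because $L$ is the smallest subspace with $N/L\in\LL(\E,L)$ and $s(f)$ takes $N/L$ to $N'/f(L)$. Since $\LL(\A,L)$ is generated by $\A$ and $\LL(\E,L)$, the statement follows.
\end{proof}

\subsection{Finite symmetric tensor categories}

From now on $\B=\Z(\Rep(G))$. The next three corollaries use \eqref{center} and the isomorphism $\BrPic(\C)\cong\Aut^{br}(\Z(\C))$. When $V=0$, the first and third hold trivially.

\begin{corollary}\label{cor1}
For every finite symmetric tensor category $\C=\C(G,u,V)$ we have $\BrPic(\C)\cong\Aut^{br}(\B,W,\omega)$. There is an exact sequence
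\[
1\to Sp(W)^G/\overline{Z(G)}\to\BrPic(\C)\to\BrPic(\Rep(G))_W\to1.
\]
Here $Sp(W)^G$ is given by \eqref{centralizer}, $\overline{Z(G)}$ is the image in it of the center of $G$, and the last group is the stabilizer in $\Aut^{br}(\B)$ of the isomorphism class of $W$.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{main}. If $\alpha(W)\cong W$, then the isomorphism can be chosen symplectic. So $(\alpha,f)\mapsto\alpha$ maps onto the stabilizer. Its kernel is the quotient of $Sp(W)^G$ by the image of the group of tensor automorphisms of $\id_\B$. The latter is the group $Z(G)\times\Hom(G,k^\times)$ of central grouplike elements of the double of $G$. An element $(z,\lambda)$ acts on $W$ by $\lambda(u)z$, and $-1$ is the image of $u$.
\end{proof}

\begin{corollary}\label{cor2}
If $V\neq0$ is a faithful $G$-module, then \eqref{intro2} holds. The Lagrangian subcategories of $\Z(\C)$ correspond to the $G$-stable Lagrangian subspaces of $W$, and $\BrPic(\C)$ acts on them through $N_{Sp(W)}(G)/G$.
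\end{corollary}

\begin{proof}
Now $K=G$, $\E=\Rep(G,u)$ and $\B=\Z(\E)$. By uniqueness of the fiber functor, the classes of pairs $(\gamma,f)$ with $\gamma$ a symmetric autoequivalence of $\E$ form the group $N_{Sp(W)}(G)/G$. The homomorphism $(\alpha,f)\mapsto(\alpha|_\E,f)$ has a section, given by the action of autoequivalences of $\E$ on $\Z(\E)$. Since $W$ generates $\E$, a marking $\eta$ is determined by $\eta_W$. So the kernel is the group of marked autoequivalences of $\Z(\E)$, which is $\Pic(\E)$. Finally $\E^\perp=\E$, so $\A=\E$ in Proposition~\ref{lagr}.
\end{proof}

\begin{corollary}\label{cor3}
The categories $\C(G,u,V)$ and $\C(G',u',V')$ are Morita equivalent if and only if some braided equivalence $\Z(\Rep(G))\to\Z(\Rep(G'))$ takes $V\oplus V^*$ to an object isomorphic to $V'\oplus V'^*$. \qed
\end{corollary}

\begin{example}
By \cite{Ca}, the order of $\Pic(\Rep(G,u))$ for $u\neq1$ is $2|H^2(G,k^\times)|$ if $\la u\ra$ is a direct factor of $G$, and $|H^2(G,k^\times)|$ otherwise. For $G=\ZZ/2\ZZ$, Corollary~\ref{cor2} is therefore the theorem of \cite{BN}.

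Let $G=Q_8$ and $V=U^{\oplus n}$, where $U$ is the two-dimensional simple module and $n\geq1$. The Picard group is trivial. The normalizer of $Q_8$ in $Sp(U\ot k^{2n})$ is the central product of the binary octahedral group and $O_{2n}(k)$. Hence
\[
\BrPic(\C(Q_8,-1,U^{\oplus n}))\cong S_3\times\big(O_{2n}(k)/\{\pm1\}\big).
\]
\end{example}

\subsection{Categorical groups}

Pairs and their isomorphisms form a categorical group. So do braided autoequivalences and their tensor isomorphisms. Theorem~\ref{main} cannot in general be stated at this level.

\begin{proposition}\label{sharp}
For $\C_n$ with $n$ odd, $\Psi$ is not induced by an equivalence of categorical groups.
\end{proposition}

\begin{proof}
Embed $Q_8\subset SL_2(k)$ diagonally in $Sp_{2n}(k)$, and let $H\cong(\ZZ/2\ZZ)^2$ be its image in $PSp_{2n}(k)$. The pairs $(\id,f)$ with $f\in Q_8$ form a strict group. The pair $(\id,-1)$ is trivialized by the action of $u$, which is a tensor automorphism of $\id_\B$ of order two. So $H$ lifts to the categorical group of pairs. We show that $\Psi|_H$ does not lift to an action on $\Z(\C_n)$.

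Let $\chi$ be the nontrivial invertible object. By the presentation of the double in \cite[Section 4.3]{BN}, the block complementary to $\Z_1$ consists of the graded modules over a Clifford algebra on $2n$ generators. It has two simple objects, $X$ and $X\ot\chi$. They are free of rank one over $\wedge V$ and are distinguished by the parity of the generator. The generator of $X^*$ is dual to the $\wedge V$-socle of $X$. As $n$ is odd, $X^*\cong X\ot\chi$.

The group $PSp_{2n}(k)$ fixes the class of every simple object. Suppose that $H$ acts. Then each simple $Y$ has a class $o(Y)\in H^2(H,k^\times)=\ZZ/2\ZZ$, the obstruction to an equivariant structure on $Y$. We have
\[
o(X)+o(\chi)=o(X\ot\chi)=o(X^*)=-o(X),
\]
so $o(\chi)=0$. Hence the projective representation of $H$ on $\Ext^1(\be,\chi)=\Hom(W,\chi)$ lifts to a linear one. This is impossible, since the generators of $Q_8$ anticommute on $W$.
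\end{proof}

\end{document}
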